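\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pd}{\partial}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[Stable rank of polynomial rings and affinoid algebras]
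{The stable rank of polynomial rings \\ and affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every noetherian ring $R$,
we show that the Bass stable rank of $R[t_1,\dots,t_r]$
differs from its Krull dimension by at most one.
The same holds for every affinoid algebra.
We find the exact value when $R$ is local of positive dimension,
and for affinoid algebras over a discretely valued field,
unless the residue field is algebraically closed or real closed
of small transcendence degree.
In particular, an affinoid algebra of dimension $d$
over a $p$-adic field has stable rank $d+1$.
The lower bounds come from characters of a tame class group of zero-cycles.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Stable rank}\label{intro-1}
Let $A$ be a commutative ring.
A row $(x_1,\dots,x_n,f)$ of elements of $A$ is {\it unimodular}
if it generates the unit ideal.
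It is {\it reducible} if
$(x_1+b_1f,\dots,x_n+b_nf)$ is unimodular for some $b_i\in A$.
The {\it stable rank} $\sr(A)$ is the least $n\geq 1$ such that
all unimodular rows of length $>n$ are reducible
(or $\infty$ if there is no such $n$).
It controls cancellation of projective modules
and stability for the general linear groups.
When $A$ is noetherian, Bass \cite{bass} proved that
\begin{equation}\label{bassbound}
\sr(A)\leq \dim A+1 .
\end{equation}
No inequality holds in the other direction,
since a local ring has stable rank one.
It is an old problem to decide how close \eqref{bassbound}
is to an equality for polynomial rings.

The classical results concern a field of coefficients, or $\Z$.
The ring $k[t_1,\dots,t_r]$ has stable rank $r+1$
if $k\subset\mathbb{R}$ (Vaserstein \cite{vas}),
or if $k$ has sufficiently large Milnor $K$-groups (Suslin \cite{suslin}).
For any field $k$, Gabel \cite{gabel} gave a lower bound of about $r/2$.
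For improvements of \eqref{bassbound} over finite fields and $\Z$,
see \cite{vs}; for $\Z[t]$, see \cite{gmv}.
We know of no earlier lower bound for $\sr(R[t])$
which applies to all noetherian rings $R$ and grows with $\dim R$.

\subsection{Polynomial rings over a noetherian ring}
We call a field {\it closed} if it is algebraically closed or real closed.
For a field $\kappa$ and $j\in\Z_{\geq 0}$, we consider the condition
\[
(*)_j\qquad
\kappa \text{ is not closed, \ or \ } K_j^M(\kappa)\otimes\Q\neq 0 .
\]
A symbol with algebraically independent entries has infinite order.
Hence $(*)_j$ can fail only if $\kappa$ is closed
and has transcendence degree less than $j$ over its prime field.

\begin{theorem}\label{thm-poly}
Let $R\neq 0$ be a noetherian ring of dimension $d\leq\infty$,
and let $r\geq 1$.
\begin{enumerate}
\item
We have
\[ d+r-1\leq \sr(R[t_1,\dots,t_r])\leq d+r+1. \]
In particular, $\sr(R[t])$ is finite if and only if $\dim R$ is finite.
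\item
Suppose that $R$ is local and $d\geq 1$.
If the residue field of $R$ satisfies $(*)_{d+r-2}$, then
\[ \sr(R[t_1,\dots,t_r])=d+r. \]
\end{enumerate}
\end{theorem}

The ring $R$ need not be regular or catenary,
and it need not contain a field.
Proposition \ref{finitetype} extends the lower bound
to arbitrary $R$-algebras of finite type.

\subsection{Local rings and affinoid algebras}
The rows which prove Theorem \ref{thm-poly}
remain non-reducible near a single point at infinity.
The underlying local statement is as follows.

\begin{theorem}\label{thm-local}
Let $R$ be a noetherian local ring of dimension $n+1\geq 2$,
and let $\pi\in R$ be part of a system of parameters.
Then $\sr(R[1/\pi])$ is $n$ or $n+1$.
It is $n+1$ if the residue field of $R$ satisfies $(*)_{n-1}$.
\end{theorem}

The method also applies to rigid analytic functions.

\begin{theorem}\label{thm-aff}
Let $K$ be a field complete for a non-trivial non-archimedean absolute value,
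and let $A$ be a (strictly) $K$-affinoid algebra of dimension $d\geq 1$.
\begin{enumerate}
\item
We have $d-1\leq\sr(A)\leq d+1$.
\item
Suppose that $K$ is discretely valued. Then $\sr(A)\geq d$.
If moreover the residue field of $K$ satisfies $(*)_{d-1}$
(for instance, if $K$ is a local field), then $\sr(A)=d+1$.
\end{enumerate}
\end{theorem}

Over $\mathbb{C}$ the answer is quite different:
the $d$-dimensional polydisc algebra has stable rank
$\lfloor d/2\rfloor+1$ by Corach and Su\'arez \cite{cs}.

\begin{remark}
Where the theorems give only a range, we do not determine the exact value.
This concerns non-local $R$ in Theorem \ref{thm-poly},
closed residue fields of small transcendence degree,
and ground fields such as $\mathbb{C}_p$.
\end{remark}

\subsection{The tame class group}
In \S \ref{sect-class} we attach to a row $(x_1,\dots,x_n,f)$
the zero-cycle cut out by $x_1,\dots,x_n$.
If the row is reducible, this cycle vanishes in a class group $C(B,f)$,
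whose relations come from functions on curves
taking the value $1$ along $f=0$.
This is a variant of the tame form of Wiesend's class group
(see \cite{wiesend}, \cite{schmidt} and \cite[Definition 1.1]{yamazaki}).
The difference is that we impose no condition at infinity.
A character of $C(B,f)$ therefore has to be defined by a symbol
which contributes nothing at infinity.

We use two such symbols.
The first comes from the iterated forms of Lang \cite{lang}.
Mohan Kumar \cite{mk} used forms of this kind
to obtain non-zero torsion zero-cycles on affine varieties,
and from them stably free modules which are not free;
his construction is the closest precedent for ours.
The second is a local version of the simplex
used by Suslin \cite{suslin} over a field.
In \S \ref{sect-local} both are evaluated by
the reciprocity law for two-dimensional local rings.
Algebras of finite type are treated in \S \ref{sect-poly},
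and affinoid algebras in \S \ref{sect-aff}.

\subsection{Conventions}\label{convention}
The residue field of a prime $\fp$ (or of a valuation $w$)
is denoted by $\kappa(\fp)$ (or $\kappa(w)$).
The unit ideal has height $\infty$.
A row $(x_1,\dots,x_n,f)$ is abbreviated to $(x,f)$.
Reducibility is preserved by ring homomorphisms,
and by multiplying entries by units.
We have $\sr(A/I)\leq\sr(A)$ for any ideal $I$ (see \cite{vas}).

For a system of parameters $a_1,\dots,a_n$ of a noetherian local ring $A$,
let $e(a_1,\dots,a_n;A)>0$ be its multiplicity.
We use the associativity formula \cite{lech}
\begin{equation}\label{assoc}
e(a_1,\dots,a_n;A)=\sum_{\fq}
e(a_1,\dots,a_{n-1};A_{\fq})\cdot\operatorname{length}A/(\fq,a_n),
\end{equation}
where $\fq$ runs over the minimal primes of $(a_1,\dots,a_{n-1})$
of height $n-1$.

For a discrete valuation $w$ of a field $F$,
the residue map $\pd_w:K^M_{j}(F)\to K^M_{j-1}(\kappa(w))$
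is normalized by $\pd_w\{g\}=w(g)$ and
$\pd_w(\{u\}\cdot\xi)=\{u(w)\}\cdot\pd_w\xi$.
Here $u$ is a unit at $w$, and $u(w)$ is its residue class.
Norm maps are written $\Nm$.

\section{Unimodular rows and the tame class group}\label{sect-class}
We shall use prime avoidance in the following form
\cite[Theorem 124]{kaplansky}:
if the ideal $(a)+I$ lies in none of the primes $\fq_1,\dots,\fq_s$,
then some element of $a+I$ lies in none of them.

\subsection{The upper bound}
The next lemma is a well-known refinement of \eqref{bassbound}
(cf. \cite[Chap. V, \S 3]{bass2}).

\begin{lemma}\label{upper}
Let $A$ be a noetherian ring and $s\in A$.
If $A/(s)$ and $A[1/s]$ have dimension at most $n$,
then $\sr(A)\leq n+1$.
\end{lemma}
\begin{proof}
Put $Y_1=\Spec A/(s)$ and $Y_2=\Spec A[1/s]$.
Let $(a_1,\dots,a_{l+1})$ be unimodular with $l\geq n+1$.
For $j=1,\dots,l$ in turn,
add to $a_j$ an element of $(a_{j+1},\dots,a_{l+1})$,
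so that the result $a_j'$ vanishes at no generic point of
$V(a'_1,\dots,a'_{j-1})\cap Y_i$ for $i=1,2$.
Each step lowers the dimension of these two sets,
so $(a'_1,\dots,a'_l)$ is unimodular.
As the transformation is unitriangular,
$(a'_1,\dots,a'_l)=(a_1+b_1a_{l+1},\dots,a_l+b_la_{l+1})$
as ideals for some $b_j\in A$.
\end{proof}

\subsection{The class of a row}\label{subsec-class}
Let $B$ be an excellent domain
all of whose maximal ideals have height $n\geq1$,
and let $f\in B$ be non-zero.
By a {\it curve} we mean a prime $\fq$ of height $n-1$ with $f\notin\fq$.
Let $\Sigma(\fq)$ be the set of discrete valuations of $\kappa(\fq)$
given by the maximal ideals of the normalization of $B/\fq$.
We write $\fm_w\subset B$ for the center of $w\in\Sigma(\fq)$,
and put
\[
\divi_{\fq}(g)=\sum_{w\in\Sigma(\fq)}
w(g)\,[\kappa(w):\kappa(\fm_w)]\,[\fm_w]
\qquad (g\in\kappa(\fq)^*).
\]
If $g\in B\setminus\fq$,
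the coefficient of $[\fm]$ is the length of $B_{\fm}/(\fq,g)$.
We call $g$ {\it admissible} if it is a unit with $g(w)=1$
at each $w\in\Sigma(\fq)$ with $w(f)>0$.

\begin{definition}
We define $C(B,f)$ to be the free abelian group
on the maximal ideals of $B$ not containing $f$,
modulo the elements $\divi_{\fq}(g)$
for all curves $\fq$ and all admissible $g\in\kappa(\fq)^*$.
\end{definition}

If $(x_1,\dots,x_n,f)$ is unimodular and $\hgt(x_1,\dots,x_n)\geq n$, we set
\[ [x]:=\sum_{\fm\supset(x)}e(x;B_{\fm})\,[\fm]\ \in C(B,f). \]

\begin{proposition}\label{obstruction}
Let $(x_1,\dots,x_n,f)$ be a unimodular row over $B$ such that
$\hgt(x_{k+1},\dots,x_n)\geq n-k$ for $0\leq k<n$.
If $(x,f)$ is reducible, then $[x]=0$ in $C(B,f)$.
\end{proposition}
\begin{proof}
Let $y=(y_1,\dots,y_n)$ be a unimodular row with $y\equiv x \bmod f$.
For $0\leq j\leq k\leq n$, put
\[ I_{j,k}=(y_1,\dots,y_j,x_{k+1},\dots,x_n). \]
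We first arrange that
\begin{equation}\label{heights}
\hgt I_{j,k}B[1/f]\geq j+n-k \qquad (0\leq j\leq k\leq n).
\end{equation}
For $j=0$ this is the hypothesis.
Suppose that it holds up to $j-1$.
Let $P$ be the finite set of primes which do not contain $f$
and are minimal over $I_{j-1,k}$ for some $k\geq j$.
A prime in $P$ contains $y_1,\dots,y_{j-1}$,
so it cannot contain all of $y_j,fy_{j+1},\dots,fy_n$.
After adding an element of $(fy_{j+1},\dots,fy_n)$ to $y_j$,
we may thus assume that $y_j$ lies in no prime of $P$.
The new row is still unimodular and congruent to $x$,
and \eqref{heights} now holds up to $j$.

Put $h_j=(y_1,\dots,y_j,x_{j+1},\dots,x_n)$.
Since $h_j\equiv x\bmod f$, the row $(h_j,f)$ is unimodular.
By \eqref{heights}, the class $[h_j]$ is defined.
We have $h_0=x$ and $[h_n]=[y]=0$,
so it remains to show $[h_j]=[h_{j-1}]$ for $1\leq j\leq n$.

The rows $h_j$ and $h_{j-1}$ have $n-1$ common entries,
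which generate $I_{j-1,j}$.
Let $\fq$ run over the minimal primes of this ideal not containing $f$.
By \eqref{heights} and Krull's theorem, each $\fq$ is a curve,
and it contains neither $x_j$ nor $y_j$.
Let $e_{\fq}$ be the multiplicity of the common entries in $B_{\fq}$.
Then \eqref{assoc} gives
\[ [h_j]-[h_{j-1}]=\sum_{\fq}e_{\fq}\divi_{\fq}(y_j/x_j). \]
If $w\in\Sigma(\fq)$ and $w(f)>0$, then $y_j(w)=x_j(w)$,
and this value is non-zero because $(h_j,f)$ is unimodular.
Hence $y_j/x_j$ is admissible.
\end{proof}

\subsection{Normic forms}
\begin{definition}
Let $\kappa$ be a field and $m\geq 2$.
A form $N\in\kappa[X_1,\dots,X_n]$ has {\it level $m$}
if its degree is a positive multiple of $m$,
and if $m$ divides $[L:\kappa]$ for every finite extension $L/\kappa$
over which $N$ has a non-trivial zero.
\end{definition}

\begin{lemma}[cf. \cite{lang, mk}]\label{normic}
Let $G\in\kappa[U,V]$ be an irreducible form of degree $m\geq2$. Define
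\begin{equation}\label{iterate}
N_1=X_1^m,\qquad N_j=G(N_{j-1},X_j^{m^{j-1}})\quad (j\geq2).
\end{equation}
Then $N_n$ has level $m$ for every $n\geq 1$.
\end{lemma}
\begin{proof}
The degree of $N_n$ is $m^n$.
If $m\nmid[L:\kappa]$, then $G$ has no non-trivial zero over $L$,
and by induction neither has $N_n$.
\end{proof}

By the Artin--Schreier theorem,
a field which is not closed has irreducible polynomials
of arbitrarily large degree.
(In the imperfect case, take $U^{p^i}-a$ with $a\notin\kappa^p$.)

Let $v$ be a valuation of a field $E$,
and let $N$ be a form of degree $q$ over its valuation ring.
If the reduction of $N$ has no non-trivial zero over $\kappa(v)$,
then division by a coordinate of least valuation shows
\begin{equation}\label{normval}
v(N(\xi))=q\min_i v(\xi_i)\qquad (0\neq\xi\in E^n).
\end{equation}

\section{Local rings}\label{sect-local}
In \S \ref{subsec-rec} and \S \ref{subsec-two},
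$S$ is a complete noetherian local domain of dimension $n+1\geq2$
with residue field $\kappa$,
and $x_1,\dots,x_n,\pi$ is a system of parameters.
We put $B=S[1/\pi]$ and $e=e(x,\pi;S)$.

\subsection{The reciprocity law}\label{subsec-rec}
The maximal ideals of $B$ correspond to the primes $\fp\not\ni\pi$ of $S$
with $\dim S/\fp=1$.
Since $S$ is a catenary local domain,
these have height $n$, and $\hgt(x_{k+1},\dots,x_n)=n-k$.
Thus $B$ and $x$ satisfy the conditions on heights in \S \ref{subsec-class}.

Let $\fp$ be any prime of $S$ with $\dim S/\fp=1$,
and let $E$ be a finite extension of $\kappa(\fp)$.
The integral closure of $S/\fp$ in $E$ is a complete discrete valuation ring.
Let $v$ be its valuation and $L$ its residue field, which is finite over $\kappa$.
We put
\[ \rho_E:=\Nm_{L/\kappa}\circ\,\pd_v:K_j^M(E)\to K_{j-1}^M(\kappa). \]
We have $\rho_E=\rho_{\kappa(\fp)}\circ\Nm_{E/\kappa(\fp)}$,
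and $\rho_E=[L:\kappa]\,v$ when $j=1$.
For $\pi\notin\fp$,
the integer $\rho_{\kappa(\fp)}(\pi)$ is the length of $S/(\fp,\pi)$.
Hence \eqref{assoc} yields
\begin{equation}\label{total}
\sum_{\fm\supset(x)}e(x;B_{\fm})\,\rho_{\kappa(\fm)}(\pi)=e,
\end{equation}
where $\fm$ runs over maximal ideals of $B$.

Now fix a non-zero $f\in B$, and let $\fq$ be a curve.
Then $D=S/(\fq\cap S)$ is a complete local domain of dimension two.
The height one primes of its normalization give
the valuations in $\Sigma(\fq)$,
together with a finite set $\Sigma_{\infty}(\fq)$
of valuations $w$ with $w(\pi)>0$.
The center of $w$ in $S$ is not the maximal ideal, so
\begin{equation}\label{nonzero}
(x_1(w),\dots,x_n(w))\neq0\qquad (w\in\Sigma_{\infty}(\fq)).
\end{equation}
Kato \cite[\S 1]{kato} proved that the residue maps
of Milnor $K$-groups on an excellent scheme form a complex.
For $\Spec D$, this says that
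\begin{equation}\label{recip}
\sum_{w\in\Sigma(\fq)\cup\Sigma_{\infty}(\fq)}
\rho_{\kappa(w)}(\pd_w\xi)=0
\qquad (\xi\in K^M_{j+1}(\kappa(\fq)),\ j\geq1).
\end{equation}

\begin{lemma}\label{character}
Let $\sigma$ be a symbol of length $j\geq1$ with entries in $B[1/f]^*$,
and let $\lambda:K^M_{j-1}(\kappa)\to\Lambda$ be a homomorphism of abelian groups.
Suppose that
\begin{equation}\label{atinfty}
\lambda\rho_{\kappa(w)}\pd_w(\sigma\cdot\{g\})=0
\end{equation}
for all curves $\fq$, all $g\in\kappa(\fq)^*$ and all $w\in\Sigma_{\infty}(\fq)$.
Then $[\fm]\mapsto\lambda\rho_{\kappa(\fm)}(\sigma(\fm))$
defines a homomorphism $\chi:C(B,f)\to\Lambda$.
\end{lemma}
\begin{proof}
Let $g$ be admissible, and apply $\lambda$ to \eqref{recip}
with $\xi=\sigma\cdot\{g\}$.
The terms with $w\in\Sigma_{\infty}(\fq)$ vanish by assumption.
Let $w\in\Sigma(\fq)$.
If $w(f)>0$, then $\pd_w\xi=0$ because $g(w)=1$.
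If $w(f)=0$, then $\pd_w\xi=w(g)\sigma(w)$, and the term is
$w(g)[\kappa(w):\kappa(\fm_w)]\,\chi([\fm_w])$.
This shows $\chi(\divi_{\fq}(g))=0$.
\end{proof}

\subsection{Two non-reducible rows}\label{subsec-two}
\begin{proposition}\label{rowone}
Let $N\in S[X_1,\dots,X_n]$ be a form whose reduction to $\kappa$ has level $m$,
and put $f=\pi-N(x)$.
If $m\nmid e$, then the unimodular row $(x,f)$ is not reducible over $B$.
\end{proposition}
\begin{proof}
The row is unimodular since $f\equiv\pi\bmod(x)$.
We apply Lemma \ref{character}
to $\sigma=\{f\}$ and the projection $\lambda:\Z\to\Z/m$.
Let $w\in\Sigma_{\infty}(\fq)$, and let $v$ and $L$
be the valuation and the residue field of $E=\kappa(w)$.
If $m$ divides $[L:\kappa]$, then $\lambda\rho_E=0$.
Otherwise $N$ has no non-trivial zero over $L$.
As $\pi(w)=0$, we see from \eqref{normval} and \eqref{nonzero} that
$f(w)=-N(x(w))$ is non-zero and that $m$ divides $v(f(w))$.
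Then $\pd_w\{f,g\}=f(w)^{w(g)}$ is killed by $\lambda\rho_E$.
This proves \eqref{atinfty}.

By \eqref{total}, we have $\chi([x])=e\neq0$ in $\Z/m$.
Proposition \ref{obstruction} completes the proof.
\end{proof}

For $a_1,\dots,a_{n-1}\in S^*$, we put
\begin{equation}\label{simplex}
u_0=\pi-\sum_{i=1}^nx_i,\qquad
u_i=x_i-a_i\pi\quad(0<i<n),\qquad
u_n=x_n-\pi^2 .
\end{equation}

\begin{proposition}\label{rowtwo}
Suppose that the symbol $\alpha\in K^M_{n-1}(\kappa)$
formed by the residue classes of $a_1,\dots,a_{n-1}$ has infinite order.
Put $f=u_0u_1\cdots u_n$.
Then the unimodular row $(x,f)$ is not reducible over $B$.
\end{proposition}
\begin{proof}
The row is unimodular since
$f\equiv\pm a_1\cdots a_{n-1}\pi^{n+2}\bmod(x)$.
We tensor all Milnor $K$-groups with $\Q$,
so that signs inside a symbol may be ignored.
We apply Lemma \ref{character}
to $\Lambda=K^M_{n-1}(\kappa)\otimes\Q$ and
\[
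\sigma=\{u_1/u_0,\dots,u_n/u_0\}
=\sum_{i=0}^n(-1)^i\{u_0,\dots,\widehat{u_i},\dots,u_n\}.
\]
The second expression shows that a permutation of $u_0,\dots,u_n$
changes $\sigma$ only by a sign.

Let $w\in\Sigma_{\infty}(\fq)$.
The residues $u_i(w)$ have sum zero,
and by \eqref{nonzero} they are not all zero.
Reorder the $u_i$ as $z_0,\dots,z_n$,
so that $z_0,\dots,z_k$ are exactly the units at $w$.
Then $k\geq1$, and $\sum_{i=1}^k(-z_i/z_0)(w)=1$.
A symbol whose entries have sum $1$ vanishes \cite[Lemma 1.3]{milnor}.
Therefore
\[
\pd_w(\sigma\cdot\{g\})=
\pm\{(z_1/z_0)(w),\dots,(z_k/z_0)(w)\}\cdot
\pd_w\{z_{k+1}/z_0,\dots,z_n/z_0,g\}=0,
\]
which proves \eqref{atinfty}.

If $\fm\supset(x)$, then $\sigma(\fm)=\{a_1,\dots,a_{n-1},\pi\}$,
and the projection formula gives
$\chi([\fm])=\rho_{\kappa(\fm)}(\pi)\,\alpha$.
Hence $\chi([x])=e\alpha\neq0$ by \eqref{total},
and we conclude by Proposition \ref{obstruction}.
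\end{proof}

\subsection{Arbitrary noetherian rings}
\begin{corollary}\label{general}
Let $R$ be a noetherian ring and $\fp$ a prime of height $n+1\geq2$.
Let $x_1,\dots,x_n,\pi\in R$ be a system of parameters of $R_{\fp}$.
Define $f\in R$ in one of the following ways.
\begin{enumerate}
\item
If $\kappa(\fp)$ is not closed, take a form $G\in R[U,V]$
of sufficiently large degree which is irreducible over $\kappa(\fp)$,
and put $f=\pi-N_n(x)$ with $N_n$ as in \eqref{iterate}.
\item
If $a_1,\dots,a_{n-1}\in R^*$ give a symbol of infinite order
in $K^M_{n-1}(\kappa(\fp))$,
put $f=u_0\cdots u_n$ with $u_i$ as in \eqref{simplex}.
\end{enumerate}
Then $(x,f)$ is unimodular over $R[1/\pi]$
and is not reducible over $R_{\fp}[1/\pi]$.
In particular, $\sr(R[1/\pi])\geq n+1$.
\end{corollary}
\begin{proof}
Let $S$ be a quotient domain of dimension $n+1$ of the completion of $R_{\fp}$.
It has residue field $\kappa(\fp)$ and system of parameters $x,\pi$.
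In (1), we require $\deg G>e(x,\pi;S)$;
such a form is obtained from one over $\kappa(\fp)$ by clearing denominators.
By Lemma \ref{normic} and Propositions \ref{rowone} and \ref{rowtwo},
the row is not reducible over $S[1/\pi]$.
The congruences used there for unimodularity already hold in $R$.
\end{proof}

When $\kappa(\fp)$ is closed, we pass to a smaller prime.

\begin{lemma}\label{smaller}
Let $R$ be a noetherian ring.
\begin{enumerate}
\item
The residue field of a non-maximal prime of $R$ is not closed.
\item
Suppose that $R$ is a domain.
Let $\fr$ be a prime containing an element $\pi\neq0$,
and let $1\leq h<\hgt\fr$.
Then there is a prime $\fp\subsetneq\fr$ of height $h$ containing $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Krull--Akizuki theorem, this field has a discrete valuation.
So it has Eisenstein polynomials of all degrees.

(2) Put $H=\hgt\fr$.
As $\dim R_{\fr}/(\pi)=H-1$, there is a chain of primes
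$0\subsetneq\fp_1\subsetneq\dots\subsetneq\fp_H=\fr$ with $\pi\in\fp_1$.
Take $\fp=\fp_h$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm-local}.}
Since $\dim R[1/\pi]\leq n$, the upper bound is \eqref{bassbound}.
If $(*)_{n-1}$ holds, we apply Corollary \ref{general}
to the maximal ideal.
It remains to show $\sr(R[1/\pi])\geq n$ for $n\geq2$.
We may replace $R$ by a quotient domain of dimension $n+1$,
in which $\pi\neq0$.
Lemma \ref{smaller} gives a prime $\fp\ni\pi$ of height $n$
whose residue field is not closed.
Complete $\pi$ to a system of parameters of $R_{\fp}$
and apply Corollary \ref{general} (1).
\qed

\section{Algebras of finite type}\label{sect-poly}
In this section, $R$ is a noetherian ring.

\subsection{Polynomial rings}
We write $R[t_1,\dots,t_r]=R'[t]$
with $R'=R[t_1,\dots,t_{r-1}]$ and $t=t_r$.

\begin{lemma}\label{polyrow}
Let $\fp'$ be a prime of $R'$ of height $n\geq1$.
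Suppose that $\kappa(\fp')$ is not closed,
or that some units $a_1,\dots,a_{n-1}$ of $R'$
give a symbol of infinite order in $K^M_{n-1}(\kappa(\fp'))$.
Then $\sr(R'[t])\geq n+1$.
\end{lemma}
\begin{proof}
Choose $x_1,\dots,x_n\in R'$ forming a system of parameters of $R'_{\fp'}$.
Let $\pi$ be a new variable.
The prime $\fp=(\fp',\pi)$ of $R'[\pi]$
has height $n+1$ and residue field $\kappa(\fp')$,
and $x,\pi$ is a system of parameters at $\fp$.
Let $f$ be given by Corollary \ref{general},
where in case (1) we take $G$ with coefficients in $R'$.
According to the case, define $F\in R'[t]$ to be
\[
1-tN_n(x)
\qquad\text{or}\qquad
\Bigl(1-t\sum_{i=1}^nx_i\Bigr)(t^2x_n-1)\prod_{i=1}^{n-1}(tx_i-a_i).
\]
Then $(x,F)$ is unimodular over $R'[t]$.
The homomorphism $R'[t]\to R'[\pi]_{\fp}[1/\pi]$ with $t\mapsto1/\pi$
sends $F$ to $f/\pi$ or $f/\pi^{n+2}$ respectively.
Hence $(x,F)$ is not reducible.
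\end{proof}

\noindent
{\it Proof of Theorem \ref{thm-poly}.}
(1) The upper bound is \eqref{bassbound}.
Since $\dim R'=d+r-1$,
the ring $R'$ has a non-maximal prime of height $n$
for every integer $n$ with $1\leq n\leq d+r-2$.
Lemmas \ref{smaller} (1) and \ref{polyrow} give the lower bound.
(It is trivial if $d+r\leq2$.)

(2) Let $\fm$ be the maximal ideal of $R$.
Choose $s\in\fm$ with $\dim R/(s)=d-1$.
We also have $\dim R[1/s]\leq d-1$,
so Lemma \ref{upper} gives $\sr(R'[t])\leq d+r$.
For the opposite inequality, apply Lemma \ref{polyrow}
to $\fp'=(\fm,t_1,\dots,t_{r-1})$.
This prime has height $d+r-1$ and residue field $R/\fm$,
whose non-zero elements lift to units of $R$.
\qed

\subsection{The general case}
\begin{proposition}\label{finitetype}
Let $A$ be an $R$-algebra of finite type.
Let $\mathfrak{Q}$ be a prime of $A$ whose residue field
is transcendental over that of its image in $\Spec R$.
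Then $\sr(A)\geq\hgt\mathfrak{Q}$.
\end{proposition}
\begin{proof}
Put $n=\hgt\mathfrak{Q}-1$.
We may assume that $n\geq1$,
and, after dividing by a suitable minimal prime, that $A$ is a domain.
Embed $\Spec A$ in $\mathbb{A}^r_R$ by generators $t_1,\dots,t_r$,
and let $Y$ be its closure in $\mathbb{P}^r_R$.
The closure of $\mathfrak{Q}$ in its fiber over $R$
is projective of positive dimension,
so it contains a point $z$ at infinity.
For one of the generators $t$, the point $z$ lies in the chart of $Y$
whose ring $A'$ is generated over $R$ by $\pi=1/t$ and the $t_i/t$.
We have $A'[1/\pi]=A[1/t]$.
The prime of $A'$ given by $z$ contains $\pi$ and has height $>n+1$.
By Lemma \ref{smaller}, there is a prime $\fp\ni\pi$ of $A'$
of height $n+1$ whose residue field is not closed.

Choose $x_1,\dots,x_n\in A'$ so that $x,\pi$ is a system of parameters at $\fp$,
and choose $k\geq1$ with $t^{k-1}x_i\in A$ for all $i$.
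Replacing $x_1$ by $x_1+\pi^k$, we get $t^kx_1\in1+tA$.
Let $f$ be given by Corollary \ref{general} (1),
and choose $l$ with $t^lf\in A$.
The row $(t^kx_1,\dots,t^kx_n,t^lf)$ is unimodular over $A[1/t]$
and over $A/(t)$, hence over $A$.
It is not reducible over $A'_{\fp}[1/\pi]$.
Thus $\sr(A)\geq n+1$.
\end{proof}

\section{Affinoid algebras}\label{sect-aff}
In this section, $K$ is as in Theorem \ref{thm-aff},
and $K^{\circ}$ is its valuation ring.
Affinoid algebras are noetherian,
so the upper bounds follow from \eqref{bassbound}.

\subsection{Discretely valued fields}
\noindent
{\it Proof of Theorem \ref{thm-aff} (2).}
We may assume that $A$ is a domain.
Write $A$ as a quotient of a Tate algebra $K\langle Y_1,\dots,Y_s\rangle$,
and let $R$ be the image of $K^{\circ}\langle Y_1,\dots,Y_s\rangle$.
Let $\pi$ be a uniformizer of $K$.
Then $R$ is a noetherian domain with $R[1/\pi]=A$,
and $R/(\pi)$ is of finite type and of dimension $d$
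over the residue field $\kappa$ of $K$.
Hence $R$ has a maximal ideal $\fp\ni\pi$ of height $d+1$,
and $\kappa(\fp)$ is finite over $\kappa$.

For $d\geq2$, Lemma \ref{smaller} and Corollary \ref{general} (1)
give $\sr(A)\geq d$; for $d=1$ this is trivial.
Now assume $(*)_{d-1}$.
If $\kappa$ is not closed, neither is $\kappa(\fp)$.
Otherwise there are units $a_1,\dots,a_{d-1}$ of $K^{\circ}$
giving a symbol of infinite order over $\kappa$,
and the norm map shows that it has infinite order over $\kappa(\fp)$.
In both cases Corollary \ref{general} gives $\sr(A)\geq d+1$.
\qed

\subsection{Arbitrary fields}
If $K$ is not discretely valued, the ring $R$ above is not noetherian.
We replace \eqref{recip} by Weil reciprocity on algebraic curves.
It is essential here to allow valuations of higher rank.

\begin{proposition}\label{polydisc}
Let $v$ be a valuation of $K$, of any rank,
whose ring $O_v$ is contained in $K^{\circ}$.
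Let $\Gamma$ be its value group.
Let $N\in O_v[X_1,\dots,X_n]$ be a form
whose reduction to $\kappa(v)$ has level $m$,
and let $0\neq c\in O_v$ satisfy $v(c)\notin m\Gamma$.
Then the row $(X_1,\dots,X_n,c-N(X))$ is not reducible over
$T_n=K\langle X_1,\dots,X_n\rangle$.
\end{proposition}
\begin{proof}
Put $f=c-N(X)$ and $q=\deg N$.
Let $B$ be the localization of $K[X]$
at the polynomials which are invertible in $T_n$.
As $K[X]$ is dense in $T_n$ and $T_n^*$ is open,
an ideal of $K[X]$ which generates $T_n$ also generates $B$.
Hence the maximal ideals of $B$ are the closed points of $\mathbb{A}^n_K$
with $|X_i|\leq1$ for all $i$.
If $(X_i+b_if)_i$ is unimodular for some $b_i\in T_n$,
it remains so when the $b_i$ are replaced by nearby polynomials.
So it suffices to show that $(X,f)$ is not reducible over $B$.
We put
\[ \chi([\fm])=v(\Nm_{\kappa(\fm)/K}f(\fm))\in\Gamma/m\Gamma. \]
Its value on the cycle $[X]$ is $v(c)\neq0$.
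By Proposition \ref{obstruction},
we only have to check that $\chi$ factors through $C(B,f)$.

Let $\fq$ be a curve and $g\in\kappa(\fq)^*$ admissible.
Weil reciprocity (see \cite[Proposition 2.2]{rost}) states that
\[ \prod_w\Nm_{\kappa(w)/K}\pd_w\{f,g\}=1, \]
where $w$ runs over all places of the function field $\kappa(\fq)/K$.
As in Lemma \ref{character},
the factors with $w\in\Sigma(\fq)$ contribute $\chi(\divi_{\fq}(g))$.
Fix $w\notin\Sigma(\fq)$, and put $E=\kappa(w)$ and $\beta=\pd_w\{f,g\}\in E^*$.
We must show that $v(\Nm_{E/K}\beta)\in m\Gamma$.

If some $X_i$ has a pole at $w$, let $h$ be a coordinate with the largest pole.
Otherwise let $h=1$.
Put $\xi_0=(1/h)(w)$ and $\xi_i=(X_i/h)(w)$.
Then $\xi_0\in\{0,1\}$ and $|\xi_0|<\max_{i\geq1}|\xi_i|$,
and the function $f_1=f/h^q$ has the value
$c\xi_0^q-N(\xi_1,\dots,\xi_n)$ at $w$.

Let $v'$ run over the extensions of $v$ to $E$.
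Write $\Gamma'$ for the value group of $v'$,
and $n_{v'}$ for the degree of the corresponding extension of henselizations.
We have
\[ v(\Nm_{E/K}\beta)=\sum_{v'}n_{v'}\,v'(\beta). \]
By Ostrowski's lemma,
$n_{v'}$ is a multiple of $[\Gamma':\Gamma]\,[\kappa(v'):\kappa(v)]$
(see \cite[\S 17 and \S 20]{endler}).
So the term at $v'$ lies in $m\Gamma$
if $m$ divides $[\kappa(v'):\kappa(v)]$, or if $v'(\beta)\in m\Gamma'$.

Suppose that $m\nmid[\kappa(v'):\kappa(v)]$.
The ring $O_{v'}K^{\circ}$ is a valuation ring of $E$ lying over $K^{\circ}$,
so it is $E^{\circ}$ by completeness.
Thus $O_{v'}\subset E^{\circ}$, and we get $v'(\xi_0)>\min_{i\geq1}v'(\xi_i)$.
By \eqref{normval}, $f_1(w)$ is non-zero
and $v'(f_1(w))=q\min_{i\geq1}v'(\xi_i)$.
Therefore
\[ \beta=(\pd_w\{h,g\})^q\,f_1(w)^{w(g)} \]
satisfies $v'(\beta)\in q\Gamma'\subset m\Gamma'$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm-aff} (1).}
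We may assume that $n=d-2\geq1$.
Let $K'$ be the completion of an algebraic closure of $K$.
We first construct a homomorphism
\[ \varphi:A\to K'\langle Y,Z,X_1,\dots,X_n\rangle \]
whose image contains all the variables.
The reduced affinoid space attached to $A\,\widehat{\otimes}_KK'$
has a smooth point of dimension $d$.
Among a set of affinoid generators of $A$ over $K$,
we can find $g_1,\dots,g_d$ which map a neighborhood of this point
isomorphically onto a polydisc.
The separable closure of $K$ is dense in $K'$.
After moving the point, we may thus assume that
the value of each $g_i$ is separable algebraic over $K$,
with minimal polynomial $P_i$.
For small $\epsilon\in K^*$, the functions $P_i(g_i)/\epsilon\in A$
then identify a neighborhood of the point with the unit polydisc.
Restriction to this neighborhood gives $\varphi$.
Let $y,z,x_1,\dots,x_n\in A$ map to $Y,Z,X_1,\dots,X_n$.

Let $\mathcal{K}$ be the completion of $K'(Y,Z)$ for the Gauss norm.
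Its residue field is $\kappa'(Y,Z)$, where $\kappa'$ is that of $K'$.
Let $v$ be the composite of the valuation of $\mathcal{K}$
with the $Z$-adic valuation of $\kappa'(Y,Z)$.
Then $\kappa(v)=\kappa'(Y)$,
and $v(Z)$ is the least positive element of the value group $\Gamma$.
In particular, $v(Z)\notin2\Gamma$.
Let $N_n$ be the form \eqref{iterate} attached to $G=U^2-yV^2\in A[U,V]$.
By Lemma \ref{normic}, its image over $\kappa(v)$ has level $2$.

Put $x'=(zx_1-1,x_2,\dots,x_n)$.
The row $(x',z-N_n(x'))$ is unimodular over $A$,
as its ideal contains $z$ and $zx_1-1$.
Since $|Z|=1$, the substitution $X_1\mapsto ZX_1-1$
is an automorphism of $\mathcal{K}\langle X_1,\dots,X_n\rangle$.
By Proposition \ref{polydisc} with $c=Z$,
the image of our row is not reducible over this ring.
Hence $\sr(A)\geq n+1=d-1$.
\qed

\subsection{Examples}
\begin{example}
Let $p$ be an odd prime, and let $\epsilon\in\Z_p^*$ be a non-square.
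The form $X_1^2-\epsilon X_2^2$ has level $2$ over $\mathbb{F}_p$.
We apply Proposition \ref{rowone} to $\Z_p[[X,Y]]$ and to $\Z_p[[y,\pi]]$,
with $e=1$ in both cases.
It shows that the rows
\[
(X,\ Y,\ p-X^2+\epsilon Y^2)
\qquad\text{and}\qquad
(p,\ y,\ 1-t(p^2-\epsilon y^2))
\]
are not reducible over $\Q_p\langle X,Y\rangle$ and over $\Z_p[[y]][t]$ respectively.
\end{example}

\begin{example}
Let $p$ be any prime and $n\geq1$.
By Theorems \ref{thm-poly}, \ref{thm-local} and \ref{thm-aff},
each of the rings
\[
\mathbb{F}_p[[y_1,\dots,y_n]][t],\quad
\mathbb{C}[[y_1,\dots,y_n]][t],\quad
\Z_p[[X_1,\dots,X_n]][1/p],\quad
\Q_p\langle X_1,\dots,X_n\rangle
\]
has stable rank exactly $n+1$.
The row in Proposition \ref{polydisc} is unimodular over the polynomial ring.
Hence every ring between $\Q_p[X_1,\dots,X_n]$
and $\Q_p\langle X_1,\dots,X_n\rangle$ has stable rank at least $n+1$.
This applies to the rings of entire functions and of overconvergent functions.
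\end{example}

\end{document}
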